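\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Hf}{\mathcal H^\flat}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Sc}{\mathcal S}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathbf F}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\g}{\mathsf g}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Twists of forms whose level is the modulus]{Second moment and simultaneous non-vanishing for twists of modular forms whose level is the modulus}
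\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f,g$ be holomorphic or Maass newforms of prime level $q$. We evaluate, with a power saving, the twisted average of $L(f\otimes\chi,\frac12)\overline{L(g\otimes\chi,\frac12)}$ over the characters $\chi$ modulo the same prime $q$. We deduce that for every character $\omega$ modulo $q$, both $L(f\otimes\chi,\frac12)$ and $L(\chi\omega,\frac12)$ are non-zero for a positive proportion of $\chi$. The results are unconditional and apply to all but $O(Q^\varepsilon)$ of the newforms of prime level up to $Q$ with bounded archimedean parameter. In particular they settle a problem of Zacharias for all but $O(Q^\varepsilon)$ primes $q\le Q$. The proof combines equidistribution of mass in the level aspect with expansion in $\mathrm{SL}_2(\F_q)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

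Most proofs that a positive proportion of central $L$-values are non-zero rest on a twisted second moment with a power-saving error term. This was the route of Iwaniec and Sarnak \cite{IS} for Dirichlet $L$-functions. Higher moments give several non-zero values at once, as in the work of Michel and VanderKam \cite{MVa}. For characters $\chi$ modulo a prime $q$, Zacharias \cite{Z1} obtained a positive proportion for $L(\chi,\frac12)L(\chi\omega_1,\frac12)L(\chi\omega_2,\frac12)$. He did the same for $L(f\otimes\chi,\frac12)L(\chi,\frac12)$ when $f$ has level one and satisfies the Ramanujan--Petersson conjecture. Four Dirichlet $L$-functions have been treated under GRH by Bui, Florea and Milinovich, see \cite{BFM}.

For a \emph{fixed} form $f$, the second moment of $L(f\otimes\chi,\frac12)$ was evaluated in \cite{BFKMM,KMS} and mollified in \cite{BFKMMS}. General moduli and better error terms are in \cite{MQW,Pa,BP}.

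If $f$ has level $q$, its twists still have conductor $q^2$, so one expects the same theory. Zacharias evaluated the cubic moment in this case too, and left the second moment open \cite[\S1.1]{Z1}. He identified the obstacle as the shifted convolution sums
\begin{equation}\label{shift}
\sum_{\ell_1m\mp\ell_2n=hq}\lambda_f(m)\lambda_f(n)W_1\Big(\frac mM\Big)W_2\Big(\frac nN\Big),
\end{equation}
whose length may be no larger than the level. Such sums govern quantum unique ergodicity in the level aspect, conjectured in \cite{KMV} and proved with a logarithmic saving for holomorphic forms by Nelson \cite{N1}. A power saving there is a subconvexity problem, towards which see \cite{Mu,N2}. For holomorphic forms one can also prove non-vanishing by averaging over Galois conjugates \cite{Ch,PT}, but this requires information on the Hecke field of $f$.

In this paper we solve Zacharias's problem outside a very sparse set of forms. Fix $T\ge2$ and $\varepsilon>0$. For $q$ prime, let $\Hc(q)$ be the set of cuspidal newforms of level $q$ and trivial nebentypus which are holomorphic of weight at most $T$, or Maass forms with spectral parameter $|t_f|\le T$. For large $q$ there are $\asymp q$ of them. In \S\ref{S:exc} we define a set $\Ec$ of forms with
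\begin{equation}\label{sparse}
\sum_{q\le Q}|\Ec\cap\Hc(q)|\ll Q^{\varepsilon},
\end{equation}
and we put $\Hf(q)=\Hc(q)\setminus\Ec$. Thus $\Hf(q)$ always omits at most $O(q^\varepsilon)$ forms, and \emph{$\Hf(q)=\Hc(q)$ for all but $O(Q^\varepsilon)$ primes $q\le Q$}. All constants may depend on $T$ and $\varepsilon$. The Ramanujan--Petersson conjecture is never assumed.

\begin{theorem}\label{T1}
There is $c>0$ such that for every large prime $q$, every $f\in\Hf(q)$ and every character $\omega$ modulo $q$,
\[
\big|\{\chi \ (\mathrm{mod}\ q) : L(f\otimes\chi,\half)L(\chi\omega,\half)\neq0\}\big|\ge cq .
\]
\end{theorem}

\begin{theorem}\label{T2}
Fix $k\ge1$, and let $q$ be a large prime.
\begin{enumerate}
\item For all $f,g\in\Hf(q)$ there are non-trivial characters $\chi$ modulo $q$, of either parity, with $L(f\otimes\chi,\frac12)L(g\otimes\chi,\frac12)\ne0$.
\item Let $\omega_1,\omega_2,\omega_3$ be any characters modulo $q$. For all but $O_k(q^{k-1})$ tuples $(f_1,\dots,f_k)\in\Hf(q)^k$, there are $\gg_k q$ characters $\chi$ modulo $q$ with
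\[
\prod_{i=1}^3L(\chi\omega_i,\half)\prod_{j=1}^kL(f_j\otimes\chi,\half)\neq0 .
\]
\end{enumerate}
\end{theorem}

Both theorems depend on the following asymptotic formula, which is our main result. For $\kappa\in\{0,1\}$ write
\[
\E^\kappa F=\frac2{q-1}\sum_{\substack{\chi\neq1\\ \chi(-1)=(-1)^\kappa}}F(\chi),\qquad
\mathscr T^\kappa(f,g;\ell_1,\ell_2)=\E^\kappa\, L(f\otimes\chi,\half)\overline{L(g\otimes\chi,\half)}\chi(\ell_1)\overline\chi(\ell_2),
\]
and let
\[
D_{f,g}(s;\ell_1,\ell_2)=\sum_{\substack{\ell_1m=\ell_2n\\ (mn,q)=1}}\frac{\lambda_f(m)\lambda_g(n)}{(mn)^{1/2+s}},
\]
continued meromorphically by \eqref{Dformula}. The signs $\iota_f$ and the gamma quotients $\gamma_f(s)$ below are defined in \S\ref{S:fe}. They depend only on $\kappa$ and on the archimedean type of $f$.

\begin{theorem}\label{T3}
There is $\delta>0$ such that for all primes $q$, all $f,g\in\Hf(q)$ and all $1\le\ell_1,\ell_2\le q^\delta$,
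\[
\mathscr T^\kappa(f,g;\ell_1,\ell_2)=\Res_{s=0}\frac{\gamma_f(s)\gamma_g(s)q^{2s}}{s}\Big(D_{f,g}(s;\ell_1,\ell_2)+\iota_f\iota_gD_{g,f}(s;\ell_1,\ell_2)\Big)+O(q^{-\delta}).
\]
In particular, with $c_{f,\kappa}$ depending only on $\kappa$ and the archimedean type of $f$,
\begin{align*}
\mathscr T^\kappa(f,f;1,1)&=\frac{2L(\ad f,1)}{\zeta(2)}\Big(\log q+\frac{L'}{L}(\ad f,1)+c_{f,\kappa}\Big)+O(q^{-\delta}),\\
\mathscr T^\kappa(f,g;1,1)&=(1+\iota_f\iota_g)\frac{L(f\times g,1)}{\zeta(2)}+O(q^{-\delta})\qquad(f\neq g).
\end{align*}
\end{theorem}

\begin{remark}
We do not prove that $\Ec$ is empty. It is defined by the presence of zeros close to $\Re s=1$, so it is empty under GRH. If a holomorphic $f\in\Hc(q)$ has more than $|\Ec\cap\Hc(q)|$ Galois conjugates, one of them lies in $\Hf(q)$. By \cite{Shi}, a positive proportion of the values $L(f\otimes\chi,\frac12)$ are then non-zero, whether or not $f\in\Ec$.
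\end{remark}

\subsection{The mollification method}
Let $\mu_f$ be the convolution inverse of $\lambda_f$. Let $R=q^\rho$ with $0<\rho<10^{-3}$, and let $P\in C_c^\infty((-1,1))$ be real with $P(0)=1$. For $\chi\ne1$ put
\begin{align*}
X_f(\chi)&=L(f\otimes\chi,\half)\sum_{\ell\ge1}\frac{\mu_f(\ell)\chi(\ell)}{\ell^{1/2}}P\Big(\frac{\log\ell}{\log R}\Big),\\
X_\omega(\chi)&=L(\chi\omega,\half)\sum_{\ell\le R}\frac{\mu(\ell)\chi\omega(\ell)}{\ell^{1/2}}\Big(\frac{\log (R/\ell)}{\log R}\Big)^2,
\end{align*}
except that we set $X_\omega(\overline\omega)=0$. In Section \ref{S:moll} we prove the following.

\begin{proposition}\label{Pmoll}
For suitable $P$ and all small enough $\rho$, put $B=\frac2\rho\int_0^1P'(u)^2du$. Uniformly for $f,g\in\Hf(q)$, $\omega$ and $\kappa$, we have as $q\to\infty$
\[
\E^\kappa X_f=1+o(1),\qquad \E^\kappa X_f\overline{X_g}=1+B\delta_{f=g}+o(1),\qquad \E^\kappa X_f\overline{X_\omega}=1+o(1).
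\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $\E=\frac12(\E^0+\E^1)$. Since $\rho<11/8064$, we have $\E|X_\omega|^4\ll1$ by \cite[Theorem 1.2]{Z2}. Theorem \ref{T1} follows from H\"older's inequality,
\[
|\E X_f\overline{X_\omega}|\le(\E\,\mathbf 1_{X_fX_\omega\ne0})^{1/4}(\E|X_f|^2)^{1/2}(\E|X_\omega|^4)^{1/4}.
\]
Theorem \ref{T2}(1) holds because $\E^\kappa X_f\overline{X_g}\neq0$.

For (2), fix $\alpha_0>0$ and let $\mathcal A$ be any set of characters with $\alpha=\E\mathbf 1_{\mathcal A}\ge\alpha_0$. The functions $Y_f=X_f-1$ satisfy $\E Y_f\overline{Y_g}=B\delta_{f=g}+o(1)$. Suppose that $|\E\mathbf 1_{\mathcal A}Y_f|\ge\alpha/2$ for $J=\lfloor4B/\alpha_0\rfloor+1$ forms $f\in\Hf(q)$. With suitable $\theta_f$ of modulus one,
\[
\frac{J\alpha}2\le\E\,\mathbf 1_{\mathcal A}\sum_f\theta_fY_f\le\alpha^{1/2}(JB+o(1))^{1/2},
\]
which is false for large $q$. So all but $O(1)$ forms $f\in\Hf(q)$ satisfy $|\E\mathbf 1_{\mathcal A}X_f|\ge\alpha/2$. For these, Cauchy--Schwarz shows that $L(f\otimes\chi,\frac12)\ne0$ on a subset of $\mathcal A$ of density at least $\alpha_0^2/(5+5B)$. We apply this $k$ times, starting from the set where $\prod_iL(\chi\omega_i,\frac12)\neq0$. That set has positive density by \cite[Theorem 1.1]{Z1}.
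\end{proof}

\subsection{Sketch of the proof of Theorem \ref{T3}}
Take $\ell_1=\ell_2=1$. We need a power saving in the sum of $\lambda_f(m)\lambda_g(n)$ over $m\equiv\pm n\pmod q$, $m\ne n$, where $m\asymp M$, $n\asymp N$, $M\le N$ and, in the worst case, $MN=q^2$.

Suppose first that $M\le q^{1-\nu}$. We detect the congruence with additive characters $x\in\F_q$. The sum over $m$ is then almost invariant under short translations of $x$. By the Voronoi formula, the sum over $n$ is almost invariant under short translations of $1/x$. The work of Bourgain and Gamburd \cite{BG} shows that two such functions cannot correlate, however small $\nu$ is. The use of growth in $\mathrm{SL}_2(\F_q)$ for bilinear forms with Kloosterman sums is due to Shkredov \cite{Shk}; see also \cite{Pa,BP}.

This leaves the range where $M$ and $N$ are both close to $q$, and there an arbitrary polynomial loss in $N/M$ is now acceptable. Choosing vectors in the Kirillov model, as Blomer and Harcos do in \cite{BH}, we realize the sums \eqref{shift} as the Fourier coefficients of the trace to level one of a product of two forms of level $q$. By the triple product formula, this trace is nearly constant if $L(f\times g\times\tau,\frac12)$ is subconvex in $q$ for all $\tau$ of small conductor. Any saving suffices, so a zero-free region of tiny width is enough, and a zero density estimate provides one outside $\Ec$. This way of proving equidistribution for almost all forms comes from \cite{ST,BTZ}.

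\section{Background on automorphic forms}

Throughout, $q$ is a large prime and $e(x)=e^{2\pi ix}$. A superscript on an $L$-function indicates omitted Euler factors. The letter $A$ denotes a constant depending at most on $\varepsilon$, which may change from line to line. A \emph{weight} is a smooth function $W$ supported in $[\frac12,2]$ with $W^{(j)}\ll_j(\log q)^j$.

\subsection{Hecke eigenvalues and the Voronoi formula}
Let $f\in\Hc(q)$. The $\lambda_f(n)$ are real and $|\lambda_f(q)|=q^{-1/2}$. The exponent $\theta=7/64$ towards the Ramanujan--Petersson conjecture is admissible at all places \cite{Ki}. We have
\begin{equation}\label{hecke}
|\lambda_f(n)|\le d(n)n^\theta,\qquad\sum_{n\le X}\lambda_f(n)^4\ll X(qX)^{o(1)},\qquad L(\ad f,1)=q^{o(1)}.
\end{equation}
The last two upper bounds follow from \cite{GJ,Li}, and the lower bound for $L(\ad f,1)$ is in \cite{HL}. The convexity bound for $L(f,s)$ gives, for any weight $W$,
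\begin{equation}\label{convex}
\sum_n\lambda_f(n)W(n/N)\ll N^{1/2}q^{1/4+o(1)}.
\end{equation}

\begin{lemma}\label{voronoi}
Fix $\nu>0$. Let $q^{1+2\nu}\le N\le q^4$ and let $W$ be a weight. There are numbers $b_n$, for $0<|n|\le q^{1-\nu}$, with $\sum|b_n|^2\le Nq^{o(1)}$, such that for all $x\in\F_q^\times$
\[
\sum_n\lambda_f(n)W\Big(\frac nN\Big)e\Big(\frac{nx}q\Big)=\sum_nb_ne\Big(\frac{n\overline x}q\Big)+O(q^{-100}).
\]
\end{lemma}

\begin{proof}
The modulus is divisible by the level, so the Voronoi formula \cite[Appendix A]{KMV} turns the left side into
\[
\frac Nq\sum_\pm\sum_{n\ge1}\lambda_f(n)e\Big(\mp\frac{n\overline x}q\Big)W_\pm\Big(\frac{nN}{q^2}\Big).
\]
The Bessel transforms satisfy $W_\pm(y)\ll_jq^{o(1)}y^{-1/8}(1+y)^{-j}$ for every $j$, since $\theta<1/8$. Truncate the sum and use \eqref{hecke}.
\end{proof}

\subsection{$L$-functions and functional equations}\label{S:fe}
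Let $\mathfrak g(\chi)=q^{-1/2}\sum_{x\ne0}\chi(x)e(x/q)$. If $\chi\ne1$ has parity $\kappa$, then $f\otimes\chi$ is a newform of level $q^2$. Its root number is $\iota_f\,\mathfrak g(\chi)^2$, where $\iota_f=\pm1$ depends only on $\kappa$ and the archimedean type of $f$ (see \cite[\S2]{Z1}). Put $\gamma_f(s)=L_\infty(f\otimes\chi,\frac12+s)/L_\infty(f\otimes\chi,\frac12)$, and let $\gamma_1(s)$ be the corresponding quotient for a Dirichlet $L$-function. Let $V_f$, $V_1$ and $V_{f,g}$ be the functions
\[
V(y)=\frac1{2\pi i}\int_{(2)}e^{s^2}\gamma(s)y^{-s}\frac{ds}s\qquad\text{for }\gamma=\gamma_f,\ \gamma_1,\ \gamma_f\gamma_g .
\]
They decay rapidly and equal $1+O(y^{1/4})$. By \cite[Theorem 5.3]{IK}, for $\chi\ne1$ and $Y>0$,
\begin{gather}
L(f\otimes\chi,\half)=\sum_n\frac{\lambda_f(n)\chi(n)}{\sqrt n}V_f\Big(\frac nY\Big)+\iota_f\,\mathfrak g(\chi)^2\sum_n\frac{\lambda_f(n)\overline\chi(n)}{\sqrt n}V_f\Big(\frac{nY}{q^2}\Big),\label{afe2}\\
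L(\chi,\half)=\sum_m\frac{\chi(m)}{\sqrt m}V_1\Big(\frac mY\Big)+i^{-\kappa}\mathfrak g(\chi)\sum_m\frac{\overline\chi(m)}{\sqrt m}V_1\Big(\frac{mY}q\Big),\label{afe1}\\
L(f\otimes\chi,\half)\overline{L(g\otimes\chi,\half)}=\sum_{m,n}\frac{\lambda_f(m)\lambda_g(n)+\iota_f\iota_g\lambda_g(m)\lambda_f(n)}{\sqrt{mn}}\chi(m)\overline\chi(n)V_{f,g}\Big(\frac{mn}{q^2}\Big).\label{afe4}
\end{gather}

\subsection{The exceptional set}\label{S:exc}
Consider the automorphic representations
\begin{equation}\label{Pi}
\Pi=\ad f,\qquad \Pi=f\boxtimes g\quad(f\neq g),\qquad\Pi=f\otimes\omega,
\end{equation}
of $\mathrm{GL}_3$, $\mathrm{GL}_4$ and $\mathrm{GL}_2$, where $f,g\in\Hc(q)$ and $\omega$ is a character modulo $q$ (if $\omega=1$ we take $\Pi=f$). We say that $f$, and $g$ in the second case, \emph{occurs} in $\Pi$.

The forms in $\Hc(q)$ are special at $q$, hence not dihedral, and no two of them are twists of one another. So each $\Pi$ is cuspidal \cite{GJ,Ra}, and its conductor is $q$ or $q^2$. Moreover $\Pi$ determines the forms occurring in it. Indeed $\ad f$ determines $f$ up to twist \cite{Ra}, while $\ad(f\otimes\omega)=\ad f$ and $\wedge^2(f\boxtimes g)=\ad f\boxplus\ad g$.

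From now on $\tau$ denotes a primitive Dirichlet character (degree $d=1$) or a cuspidal representation of $\mathrm{PGL}_2$ (degree $d=2$), and $C(\tau)$ is its analytic conductor. Let $0<\eta\le1/10$.

\begin{defi}
A representation $\Pi$ in \eqref{Pi} is \emph{regular} if, for every $\tau$ with $C(\tau)\le q^\eta$, the function $L(\Pi\times\tau,s)$ has no zero with $\Re s\ge1-\eta$ and $|\Im s|\le q$. The set $\Ec$ consists of the forms, of all prime levels, that occur in some $\Pi$ which is not regular.
\end{defi}

Humphries and Thorner \cite[Theorem 1.1]{HT} proved an unconditional density estimate with the following consequence. For $X\ge C(\tau)$, the total number of zeros with $\Re s\ge1-\eta$ and $|\Im s|\le X$ of the functions $L(\Pi\times\tau,s)$ is at most $X^{a\eta+o(1)}$, with $a$ absolute. Here $\Pi$ runs over the cuspidal representations of $\mathrm{GL}_n$, $n\le4$, with central character of finite order and $C(\Pi)\le X$.

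We take $X\asymp Q^2$ and sum over the $Q^{O(\eta)}$ choices of $\tau$. This gives \eqref{sparse} for a suitable $\eta=\eta(\varepsilon)$, which is fixed for the rest of the paper. Put
\[
\mathcal R=\{w:\Re w\ge-\eta/2,\ |\Im w|\le q/2\}\cup\{w:\Re w\ge1/\log q\}.
\]

\begin{lemma}\label{zerofree}
Let $\Pi$ be as in \eqref{Pi}, with $f,g\in\Hf(q)$. There is $c_0=c_0(\eta)\in(0,1)$ such that for $w\in\mathcal R$
\begin{equation}\label{logL}
\log L(\Pi,1+w)\ll(\log q)^{1-c_0},\qquad\log\frac{L(\Pi,1+w)}{L(\Pi,1)}\ll\min(1,|w|)(\log q)^{1-c_0}.
\end{equation}
Moreover, for every $\tau$ unramified at $q$ and every real $t$,
\begin{equation}\label{subconvex}
L(\Pi\times\tau,\half+it)\ll q^{d(1-\eta)/2+o(1)}\big(C(\tau)(1+|t|)\big)^A .
\end{equation}
\end{lemma}

\begin{proof}
The function $L(s)=L(\Pi\times\tau,s)$ is entire and is $\ll(qC(\tau)(1+|s|))^{O(1)}$ for $\Re s\ge0$. This already gives \eqref{subconvex} if $C(\tau)(1+|t|)>q^\eta$, so assume the contrary.

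We have $\log L(s)\ll1$ for $\Re s\ge2$. Consider discs centred at $3+iy$ with $|y|\le q/2$. The one of radius $2+\eta$ contains no zero. By the Borel--Carath\'eodory theorem, $\log L(s)\ll\log q$ on the one of radius $2+3\eta/4$. The three circles theorem, with inner radius $1$, then gives
\[
\log L(s)\ll(\log q)^{1-c_0}\qquad(\Re s\ge1-\eta/2,\ |\Im s|\le q/2).
\]
Hence $L(s)\ll q^{o(1)}$ on this part of the line $\Re s=1-\eta/2$. The $q$-part of the conductor is at most $q^{2d}$. By the functional equation, $L(s)\ll q^{d(1-\eta)+o(1)}(C(\tau)(1+|s|))^{O(1)}$ on the corresponding part of $\Re s=\eta/2$. The Phragm\'en--Lindel\"of principle, applied to $L(s)e^{(s-1/2-it)^2}$, yields \eqref{subconvex}.

The case $\tau=1$ proves the first bound of \eqref{logL} for $|\Im w|\le q/2$. For $p\ne q$, let $a_f(p^j)\in\R$ be the sum of the $j$th powers of the Satake parameters of $f$. The coefficient of $p^{-js}$ in $\log L(\Pi,s)$ is at most $(a_f(p^j)^2+a_g(p^j)^2+1)/j$ in absolute value. So for $\sigma=1+\Re w\ge1+1/\log q$,
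\[
|\log L(\Pi,1+w)|\le\log\big(\zeta(\sigma)^3L(\ad f,\sigma)L(\ad g,\sigma)\big)+O(1)\ll(\log q)^{1-c_0}.
\]
The second bound of \eqref{logL} follows from the first by Cauchy's estimate.
\end{proof}

\section{Bilinear forms involving Kloosterman sums}

We need a bound of the type proved in \cite{Shk}, uniform in a dilation. We deduce it from the following form of the flattening lemma of Bourgain and Gamburd \cite[Proposition 2]{BG}.

\begin{theorem}\label{flat}
Let $0<\beta<3/4$. There is $\beta'>0$ such that the following holds for large primes $q$. Let $\mathsf m$ be a symmetric probability measure on $\mathrm{SL}_2(\F_q)$ which gives mass less than $q^{-\beta}$ to every coset of every proper subgroup. If $\|\mathsf m\|_2>q^{-3/2+\beta}$, then $\|\mathsf m*\mathsf m\|_2<q^{-\beta'}\|\mathsf m\|_2$.
\end{theorem}

\begin{proposition}\label{bilinear}
For every $0<\nu<1/2$ there is $\delta>0$ such that, for all $c\in\F_q^\times$ and all sequences $(a_m)$, $(b_n)$ supported on $0<|m|,|n|\le q^{1-\nu}$,
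\[
\sum_{m,n}a_mb_n\sum_{x\in\F_q^\times}e\Big(\frac{cmx+n\overline x}q\Big)\ll_\nu q^{1-\delta}\|a\|_2\|b\|_2 .
\]
\end{proposition}

\begin{proof}
Let $\varrho$ be the representation of $\mathrm{SL}_2(\F_q)$ on the functions of mean zero on $\mathbf P^1(\F_q)$. It has no non-zero invariant vector. Define
\[
u(x)=\sum_ma_me(cmx/q)\quad(x\ne\infty),\qquad v(x)=\sum_nb_ne(nx^{-1}/q)\quad(x\neq0),
\]
and $u(\infty)=v(0)=0$. Both functions have mean zero, and our sum is $\sum_{x\in\mathbf P^1}u(x)v(x)$.

Let $U$ and $U'$ be the unipotent subgroups acting by translation of $x$ and of $x^{-1}$ respectively. Put $H=\lfloor q^\nu/10\rfloor$. Let $\sigma$ be the uniform probability measure on the translations $x\mapsto x+h\overline c$ with $|h|\le H$. Let $\sigma'$ be that on $x^{-1}\mapsto x^{-1}+h$ with $|h|\le H$. For $|m|\le q^{1-\nu}$, the mean of $e(mh/q)$ over $|h|\le H$ is real and at least $\frac12$. Hence $u=\varrho(\sigma)u_1$ and $v=\varrho(\sigma')v_1$, where $\|u_1\|_2\le2q^{1/2}\|a\|_2$ and $\|v_1\|_2\le2q^{1/2}\|b\|_2$. It is therefore enough to prove that $\|\varrho(\sigma*\sigma')\|\ll q^{-\delta}$.

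The measure $\mathsf m=\sigma*\sigma'*\sigma'*\sigma$ is symmetric. It is the law of a product $\g_1\g_2\g_3\g_4$ of independent random elements. We claim that it gives mass at most $1/H$ to any coset $\g G_0$ of a proper subgroup. If $U\not\subset G_0$, then $U\cap G_0$ is trivial, because $U$ has prime order. So for given $\g_1,\g_2,\g_3$, at most one $\g_4$ puts the product in $\g G_0$. If $U\subset G_0$, then $U'\cap G_0$ is trivial, since $U$ and $U'$ generate the group. The condition now reads $\g_1\g_2\g_3\in\g G_0$, and it holds for at most one $\g_3$. This proves the claim.

All convolution powers of $\mathsf m$ inherit this property. We apply Theorem \ref{flat} repeatedly with $\beta=\nu/2$. For some $j=O_\nu(1)$ we get $\|\mathsf m^{*j}\|_2\le q^{-3/2+\beta}\le q^{-5/4}$. Every non-trivial irreducible representation has dimension at least $(q-1)/2$. The Plancherel formula then gives
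\[
\frac{q-1}2\,\|\varrho(\sigma*\sigma')\|^{4j}=\frac{q-1}2\,\|\varrho(\mathsf m^{*j})\|^2\le q^3\|\mathsf m^{*j}\|_2^2\le q^{1/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{unbalanced}
For every $0<\nu<1/2$ there is $\delta>0$ with the following property. Let $\frac12\le M\le q^{1-\nu}$, $\frac12\le N\le q^4$ and $1\le\ell_1,\ell_2\le q^{\nu/10}$. Let $(a_m)$ be supported on $[M/2,2M]$, with $\sum|a_m|^2\le Mq^{o(1)}$. Then for every $g\in\Hc(q)$ and every weight $W$,
\[
\frac1{\sqrt{MN}}\sum_{h\neq0}\ \sum_{\ell_1m\mp\ell_2n=hq}a_m\lambda_g(n)W\Big(\frac nN\Big)\ll_\nu q^{-\delta}.
\]
\end{proposition}

\begin{proof}
The sum is empty unless $N\gg q^{1-\nu/10}$. Suppose first that $N\le q^{1+\nu/10}$. Each $m$ is paired with $O(q^{\nu/10})$ values of $n$, and each $n$ with at most one $m$. We apply H\"older's inequality with exponents $2,4,4$ to $a_m$, $\lambda_g(n)$ and $1$. By \eqref{hecke}, the left side is
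\[
\ll q^{o(1)}\frac{(Mq^{\nu/10})^{3/4}N^{1/4}}{\sqrt{MN}}=q^{3\nu/40+o(1)}\Big(\frac MN\Big)^{1/4}\ll q^{-\nu/10}.
\]

Now let $N>q^{1+\nu/10}$. There are no terms with $h=0$. With $c=\mp\ell_1\overline{\ell_2}$, the left side equals
\[
\frac1{q\sqrt{MN}}\sum_{x\in\F_q}\sum_ma_me\Big(\frac{cmx}q\Big)\sum_n\lambda_g(n)W\Big(\frac nN\Big)e\Big(\frac{nx}q\Big).
\]
The term $x=0$ is $O(q^{-1/4})$ by \eqref{convex}. To the other terms apply Lemma \ref{voronoi} and then Proposition \ref{bilinear}, both with $\nu/20$ in place of $\nu$.
\end{proof}

\section{The shifted convolution problem}

\begin{proposition}\label{balanced}
Let $f,g\in\Hf(q)$ and let $W_1,W_2$ be weights. Suppose that $\ell_1\ell_2\le Z<q$ and $q/Z\le M,N\le qZ$. Then
\[
\mathcal B^\pm:=\frac1{\sqrt{MN}}\sum_{h\ne0}\ \sum_{\ell_1m\mp\ell_2n=hq}\lambda_f(m)\lambda_g(n)W_1\Big(\frac mM\Big)W_2\Big(\frac nN\Big)\ll Z^Aq^{-\eta/2+o(1)}.
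\]
\end{proposition}

\subsection{Notation}
We follow the framework of \cite[\S\S2--3]{MV}. Let $G=\mathrm{PGL}_2$, and give $[G]=G(\Q)\backslash G(\mathbf A)$ its invariant probability measure. Let $K_p=G(\mathbf Z_p)$ have volume one. Write
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad\mathsf w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Put $\ell=\ell_1\ell_2$, $S'=\{\infty\}\cup\{p\mid\ell\}$ and $S=S'\cup\{q\}$. Let $K_0(r)\subset\prod_pK_p$ be the Hecke congruence subgroup of level $r$. Let $\mathcal V_f$ be the space of smooth vectors fixed by $K_0(q\ell)$ in the representation generated by $f$. Each of them is the tensor product of the newvector $v_f$ at $q$ with a vector away from $q$.

Let $\Delta=1-\sum X_i^2\ge1$ be the usual elliptic operator on $G(\R)$ commuting with $\mathrm{SO}_2$, and put $\Sc_j(\phi)=\|\Delta^j\phi\|_2$.

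The space $L^2([G])^{K_0(\ell)}$ is spanned by the constants, by cusp forms, and by Eisenstein series induced from unitary Hecke characters $\xi$. All of these are unramified at $q$. We choose orthonormal bases of $\mathrm{SO}_2$-eigenvectors $u$, in the induced model for Eisenstein series, and write $\int du$ for the spectral measure on the non-constant part. We have $\Delta u=\Lambda_uu$, and the representation containing $u$ has analytic conductor $\ll\ell\Lambda_u$. By Weyl's law, the set $\{\Lambda_u\le Y\}$ has measure $\ll(\ell Y)^{O(1)}$.

\subsection{Triple products}

\begin{lemma}\label{triple}
There is an absolute $j_0$ such that, for $f,g\in\Hf(q)$, $\phi_1\in\mathcal V_f$, $\phi_2\in\mathcal V_g$ and $u$ as above,
\[
\int_{[G]}\phi_1\phi_2\overline u\ll q^{-\eta/2+o(1)}(\ell\Lambda_u)^A\Sc_{j_0}(\phi_1)\Sc_{j_0}(\phi_2).
\]
\end{lemma}

\begin{proof}
Removing the Euler factors at the finite places of $S$ costs at most $O(\ell^{O(1)})$ in \eqref{subconvex}. If $f=g$, we use the factorization $L(f\times f\times\tau,s)=L(\tau,s)L(\ad f\times\tau,s)$. In all cases, for $\tau$ unramified at $q$,
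\begin{equation}\label{sub2}
L^S(f\times g\times\tau,\half+it)\ll q^{d(1-\eta)/2+o(1)}\big(\ell\, C(\tau)(1+|t|)\big)^A.
\end{equation}

\emph{The cuspidal case.} Let $u$ belong to $\tau$. Ichino's formula \cite{Ic} states that, up to an absolute constant factor, $|\int\phi_1\phi_2\overline u|^2$ equals
\[
\frac{\zeta^S(2)^2L^S(f\times g\times\tau,\frac12)}{L^S(\ad f,1)L^S(\ad g,1)L^S(\ad\tau,1)}\int_{G(\Q_S)}\langle\g\phi_1,\phi_1\rangle\langle\g\phi_2,\phi_2\rangle\langle\g\overline u,\overline u\rangle\,d\g .
\]
By \eqref{sub2}, \eqref{hecke} and \cite{HL}, the quotient is $\ll q^{1-\eta+o(1)}(\ell\Lambda_u)^A$.

The integral is the product of one over $G(\Q_q)$ and one over $G(\Q_{S'})$. In the first we take unit vectors and bound the coefficient of $\overline u$ by one. On an Iwahori double coset of length $r$, which has volume $q^r/(q+1)$, the coefficients of $v_f$ and $v_g$ have modulus $q^{-r}$. There are at most four such cosets for each $r$. So the first integral is $O(1/q)$.

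On $G(\Q_{S'})$, each of the three vectors $\phi$ satisfies $\langle\g\phi,\phi\rangle\ll\ell^{O(1)}\Sc_{j_0}(\phi)^2\,\Xi(\g)^{3/4}$, where $\Xi$ is the Harish-Chandra function. This follows from \cite[\S2.5]{MV}, as $1-2\theta>3/4$. The integral of $\Xi^{9/4}$ is bounded uniformly at each place. So the second integral is $\ll(\ell\Lambda_u)^{O(1)}\Sc_{j_0}(\phi_1)^2\Sc_{j_0}(\phi_2)^2$, and the lemma follows in this case.

\emph{The Eisenstein case.} Let $\overline u$ be induced from $\xi$, with section $\mathsf f$. Then $\mathsf f\ll\ell$ on the maximal compact subgroup. By Rankin--Selberg unfolding, the integral is a constant multiple of
\[
\frac{L^S(f\times g\times\xi,\frac12)}{L^S(\xi^2,1)}\int_{K_S}\int_{\Q_S^\times}\mathcal W_1(a(y)k)\mathcal W_2(a(-y)k)\,\mathsf f(k)\xi(y)|y|^{-1/2}d^\times y\,dk ,
\]
where $\mathcal W_i$ is the Whittaker function of $\phi_i$. By \eqref{sub2}, the quotient is $\ll q^{(1-\eta)/2+o(1)}(\ell\Lambda_u)^A$.

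The integral factors again. At $q$, the Whittaker newvector has modulus $|y|\mathbf 1_{|y|\le1}$ at $a(y)k$ if $k$ lies in the Iwahori subgroup. For the other $k\in K_q$ it has modulus $|qy|\mathbf 1_{|qy|\le1}$, by \eqref{AL} below. So the factor at $q$ is at most
\[
\frac1{q+1}\sum_{r\ge0}q^{-2r+r/2}+\sum_{r\ge-1}q^{-2(r+1)+r/2}\ll q^{-1/2}.
\]
On $S'$ we use \cite[Proposition 3.2.3]{MV}, together with the comparison of Whittaker and Petersson norms \cite[\S2.2]{MV} and \eqref{hecke}. They give
\[
\mathcal W_i(a(y)k)\ll q^{o(1)}\ell^{O(1)}\Sc_{j_0}(\phi_i)\prod_{v\in S'}\min(|y|_v^{3/8},|y|_v^{-1}).
\]
The integral over $S'$ therefore converges and is $\ll q^{o(1)}\ell^{O(1)}\Sc_{j_0}(\phi_1)\Sc_{j_0}(\phi_2)$.
\end{proof}

\subsection{Proof of Proposition \ref{balanced}}
Put $Y_1=\ell_1M/q$ and $Y_2=\ell_2N/q$. The archimedean Kirillov model contains $C_c^\infty(\R^\times)$, for holomorphic forms as well as for Maass forms. Let $\phi_1\in\mathcal V_f$ have as finite part the newvector translated by $a(\ell_1)^{-1}$, and as Kirillov function $|y/Y_1|^{1/2}W_1(y/Y_1)$. Define $\phi_2\in\mathcal V_g$ in the same way from $a(\ell_2)^{-1}$ and $|y/Y_2|^{1/2}W_2(\mp y/Y_2)$. At the points $n(x)a(1/q)\in G(\R)$, the Whittaker expansions read
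\begin{equation}\label{expansions}
\begin{split}
\phi_1(n(x)a(1/q))&=M^{-1/2}\sum_m\lambda_f(m)W_1(m/M)e(\ell_1mx),\\
\phi_2(n(x)a(1/q))&=N^{-1/2}\sum_n\lambda_g(n)W_2(n/N)e(\mp\ell_2nx).
\end{split}
\end{equation}
At $n(x)$ the expansions have length $O(Z)$, so $\phi_i(n(x))\ll Z$.

In the Kirillov model the Lie algebra acts by differential operators whose coefficients are Laurent polynomials in $y$, bounded in terms of $T$ (see \cite{BH}). By \eqref{hecke}, the Petersson and Kirillov norms agree up to a factor $q^{o(1)}$. Hence
\begin{equation}\label{sob}
\Sc_j(\phi_i)\ll_jq^{o(1)}Z^{O(j)}.
\end{equation}

Consider the trace
\[
\Phi(\g)=\int_{K_q}\phi_1(\g k)\phi_2(\g k)\,dk ,
\]
a smooth, rapidly decreasing function on $[G]/K_0(\ell)$. We compute it at $n(x)$, $x\in[0,1]$, in two ways.

The cosets of the Iwahori subgroup in $K_q$ are represented by $1$ and by $n(b)\mathsf w$ for $0\le b<q$. The newvector is an eigenvector of the Atkin--Lehner involution $\mathsf w\,a(q)$, so
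\begin{equation}\label{AL}
\mathsf w\,v_f=\pm a(q)v_f .
\end{equation}
The rational matrix $(n(b)a(q))^{-1}$ is upper triangular and lies in $K_p$ for every $p\ne q$, so at these primes it fixes $\phi_i$. Multiplying by it on the left gives
\[
\phi_i\big(n(x)_\infty(n(b)\mathsf w)_q\big)=\pm\phi_i\Big(n\Big(\frac{x-b}q\Big)_\infty a(1/q)_\infty\Big),
\]
with a sign independent of $b$ and $x$. We insert \eqref{expansions} and sum over $b$. For a fixed sign $\sigma$, this gives
\begin{equation}\label{geometric}
\Phi(n(x))=\frac{\sigma q}{q+1}\Psi(x)+O\Big(\frac{Z^2}q\Big),
\end{equation}
where
\[
\Psi(x)=\sum_{h\in\mathbf Z}\frac{e(hx)}{\sqrt{MN}}\sum_{\ell_1m\mp\ell_2n=hq}\lambda_f(m)\lambda_g(n)W_1\Big(\frac mM\Big)W_2\Big(\frac nN\Big).
\]

On the other hand, let $\Phi_0=\Phi-\int_{[G]}\Phi$. The points $n(x)$ lie in a fixed compact set, and $K_0(\ell)$ has index at most $\ell^2$. By Sobolev's inequality and the Plancherel formula,
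\[
|\Phi_0(n(x))|^2\ll\ell^2\|\Delta\Phi_0\|_2^2=\ell^2\int\Lambda_u^{2-2j}|\langle\Delta^j\Phi,u\rangle|^2du
\]
for any $j\ge1$. Since $u$ is $K_q$-invariant, $\langle\Delta^j\Phi,u\rangle=\langle\Delta^j(\phi_1\phi_2),u\rangle$. By the Leibniz rule this is a sum of $O_j(1)$ integrals of the kind in Lemma \ref{triple}, with derivatives of $\phi_1,\phi_2$ of order at most $2j$. We take $j$ large in terms of $\eta$, and use \eqref{sob} and Weyl's law. This gives $\Phi_0(n(x))\ll Z^Aq^{-\eta/2+o(1)}$.

By \eqref{geometric}, $\Psi$ is therefore constant on $[0,1]$ up to $O(Z^Aq^{-\eta/2+o(1)})$. Since $\mathcal B^\pm=\Psi(0)-\int_0^1\Psi(x)\,dx$, the proposition follows. \qed

\section{Proof of Theorem \ref{T3}}

Both sides depend only on $\ell_1/\ell_2$, so we may assume $(\ell_1,\ell_2)=1$. Let $\nu>0$ be small in terms of $\eta$, and let $\ell_1,\ell_2\le q^{\nu/10}$.

\subsection{Averaging over the characters}
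For $(a,q)=1$ we have
\[
\E^\kappa\chi(a)=\sum_\pm(\pm1)^\kappa\Big(\delta_{a\equiv\pm1\,(q)}-\frac1{q-1}\Big).
\]
We insert this in \eqref{afe4}. It suffices to treat the terms $\lambda_f(m)\lambda_g(n)$, since the others are obtained by exchanging $f$ and $g$.

For the part containing $1/(q-1)$, we open $V_{f,g}$ and move the contour to $\Re s=1/\log q$. The convexity bounds for $L(f,s)$ and $L(g,s)$ show that this part is $\ll q^{-1/2+o(1)}$. What remains is
\begin{equation}\label{remains}
\sum_\pm(\pm1)^\kappa\sum_{h\in\mathbf Z}\ \sum_{\substack{\ell_1m\mp\ell_2n=hq\\(mn,q)=1}}\frac{\lambda_f(m)\lambda_g(n)}{\sqrt{mn}}V_{f,g}\Big(\frac{mn}{q^2}\Big).
\end{equation}

\subsection{The main term}
The terms with $h=0$ give
\[
\frac1{2\pi i}\int_{(2)}e^{s^2}\gamma_f(s)\gamma_g(s)q^{2s}D_{f,g}(s;\ell_1,\ell_2)\frac{ds}s.
\]
By the Hecke relations,
\begin{equation}\label{Dformula}
D_{f,g}(s;\ell_1,\ell_2)=\frac{L^{(q)}(f\times g,1+2s)}{(\ell_1\ell_2)^{1/2+s}\zeta^{(q\ell_1\ell_2)}(2+4s)}\prod_{p^a\|\ell_2}H_{f,g}(p^a,s)\prod_{p^a\|\ell_1}H_{g,f}(p^a,s),
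\end{equation}
where $H_{f,g}(p^a,s)=\lambda_f(p^a)-\lambda_f(p^{a-1})\lambda_g(p)p^{-1-2s}+\lambda_f(p^{a-2})p^{-2-4s}$ and $\lambda_f(p^{-1})=0$.

We move the contour to $\Re s=-\eta/4$. The only pole is at $s=0$. It has order at most two, so the factor $e^{s^2}$ does not affect the residue, which is the stated one. By \eqref{logL}, and the polynomial bound for $|\Im s|>q/4$, the new integral is $\ll(\ell_1\ell_2)^{O(1)}q^{-\eta/2+o(1)}\ll q^{-\eta/4}$.

\subsection{The error term}
In the terms of \eqref{remains} with $h\neq0$ we may drop the condition $(mn,q)=1$. This adds only terms with $q\mid m$ and $q\mid n$, which contribute $O(q^{-1})$.

We apply dyadic partitions of unity to $m$ and $n$. We then separate the variables using the integral defining $V_{f,g}$, taken on $\Re s=1/\log q$ and truncated at $|\Im s|\le\log q$. It remains to bound $\mathcal B^\pm$ for arbitrary weights and $MN\le q^{2+\nu}$.

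If $\min(M,N)\le q^{1-\nu}$, Proposition \ref{unbalanced} gives a power saving, after exchanging the two variables if necessary. Otherwise $q^{1-\nu}\le M,N\le q^{1+2\nu}$. Proposition \ref{balanced} with $Z=q^{2\nu}$ then gives $\mathcal B^\pm\ll q^{2A\nu-\eta/2+o(1)}\ll q^{-\eta/4}$. This proves the general formula. The two special cases follow from \eqref{Dformula}, since restoring the Euler factors at $q$ costs $q^{-1+o(1)}$. \qed

\section{Proof of Proposition \ref{Pmoll}}\label{S:moll}

We treat the cutoff $P$ by Fourier analysis, as in \cite[Appendix D]{GT}. With $c_0$ as in Lemma \ref{zerofree}, choose $P$ in a Gevrey class so that
\[
\widehat P(t):=\frac1{2\pi}\int_\R P(u)e^{(1+it)u}du\ll\exp(-|t|^{1-c_0/2}).
\]
Then
\begin{equation}\label{fourier}
P\Big(\frac{\log\ell}{\log R}\Big)=\int_\R\widehat P(t)\,\ell^{-z}dt,\qquad z=\frac{1+it}{\log R}.
\end{equation}
If $w\in\mathcal R$ and $|w|\ll(1+|t|)/\log R$, then \eqref{logL} and the inequality $\min(1,|w|)\le|w|^{1-c_0}$ give
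\begin{equation}\label{dominate}
\Big(\frac{L(\Pi,1+w)}{L(\Pi,1)}\Big)^{\pm1}\ll\exp\big(O(|t|^{1-c_0})\big),\qquad\frac{L(\Pi,1+w)}{L(\Pi,1)}\to1\ \text{ for fixed }t .
\end{equation}
This justifies the applications of dominated convergence below.

The absolute values of the coefficients of each mollifier sum to $O(R)$. Hence power-saving error terms remain $o(1)$ after mollification, once $\rho$ is small enough.

\subsection{The first moment}
Use \eqref{afe2} with $Y=q^{3/2}$, and let $\ell\le R$. Restoring the trivial character costs $q^{-1/4+o(1)}$. Weil's bound gives $\E^\kappa\mathfrak g(\chi)^2\chi(a)\ll q^{-1/2}$, so the dual sum also contributes $\ll q^{-1/4+o(1)}$. By \eqref{hecke}, the terms of the first sum with $\ell n=hq\pm1$, $h\ge1$, contribute $\ll\ell q^{3\theta/2-1/4+o(1)}$. Hence
\[
\E^\kappa L(f\otimes\chi,\half)\chi(\ell)=\delta_{\ell=1}+O(\ell q^{-1/12}),
\]
and so $\E^\kappa X_f=1+o(1)$.

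\subsection{The second moment}
Write $Z_{fg}(w)=L(f\times g,1+w)$. Let $(f_1,f_2)$ be $(f,g)$ or $(g,f)$. For $s,z_1,z_2$ with positive real parts, and with all variables coprime to $q$,
\begin{equation}\label{euler}
\sum_{\ell_1m=\ell_2n}\frac{\mu_f(\ell_1)\mu_g(\ell_2)\lambda_{f_1}(m)\lambda_{f_2}(n)}{\ell_1^{1/2+z_1}\ell_2^{1/2+z_2}(mn)^{1/2+s}}=\mathcal G(s,z_1,z_2)\frac{Z_{f_1f_2}(2s)Z_{fg}(z_1+z_2)}{Z_{ff_2}(s+z_1)Z_{gf_1}(s+z_2)}.
\end{equation}
When all real parts are at least $-1/20$, the Euler factors of $\mathcal G$ at $p\ne q$ are $1+O(p^{-4/3})$ by \eqref{hecke}, and the factor at $q$ is bounded. So $\mathcal G$ is holomorphic and uniformly bounded there. If $(f_1,f_2)=(f,g)$ and $s=z_1=z_2$, the left side equals $1$. In this case, therefore, $\mathcal G(0,0,0)=1$.

By Theorem \ref{T3} and \eqref{fourier}, $\E^\kappa X_f\overline{X_g}=I(f,g)+\iota_f\iota_gI(g,f)+o(1)$, where
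\[
I(f_1,f_2)=\iint\widehat P(t_1)\widehat P(t_2)\frac1{2\pi i}\oint_{|s|=1/(2\log R)}\gamma_f(s)\gamma_g(s)q^{2s}\mathcal F(s,z_1,z_2)\frac{ds}s\,dt_1dt_2 .
\]
Here $\mathcal F$ is the right side of \eqref{euler}, $z_j=\zeta_j/\log R$ and $\zeta_j=1+it_j$. We put $s=u/\log R$. On the contour, $\zeta(1+2s)$ and $\zeta(1+z_1+z_2)$ are $O(\log R)$, while $1/\zeta(1+s+z_j)\ll|\zeta_j|/\log R$.

\emph{The case $f=g$.} We have $Z_{ff}(w)=\zeta(1+w)L(\ad f,1+w)$, and the four factors $L(\ad f,1)$ arising from \eqref{dominate} cancel. By dominated convergence, $I(f,f)$ tends to
\[
\iint\widehat P(t_1)\widehat P(t_2)\Res_{u=0}\frac{e^{2u/\rho}(u+\zeta_1)(u+\zeta_2)}{2u^2(\zeta_1+\zeta_2)}\,dt_1dt_2=\iint\widehat P(t_1)\widehat P(t_2)\Big(\frac12+\frac{\zeta_1\zeta_2}{\rho(\zeta_1+\zeta_2)}\Big)dt_1dt_2 .
\]
This equals $\frac12+\frac1\rho\int_0^1P'(u)^2du$. Hence $\E^\kappa|X_f|^2\to1+B$.

\emph{The case $f\neq g$.} In $I(f,g)$ all four factors are values of $Z_{fg}$. So $\mathcal F\to1$ and $I(f,g)\to P(0)^2=1$. For the other term, \eqref{dominate} gives
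\[
I(g,f)\ll\frac{|Z_{fg}(0)|^2}{L(\ad f,1)L(\ad g,1)(\log q)^2}.
\]
Put $w_0=(\log q)^{c_0-1}$. By \eqref{logL} and the inequality $2|a_f(p^j)a_g(p^j)|\le a_f(p^j)^2+a_g(p^j)^2$,
\[
|Z_{fg}(0)|^2\ll|Z_{fg}(w_0)|^2\ll Z_{ff}(w_0)Z_{gg}(w_0)\ll w_0^{-2}L(\ad f,1)L(\ad g,1).
\]
Thus $I(g,f)\ll(\log q)^{-2c_0}$, and $\E^\kappa X_f\overline{X_g}\to1$.

\subsection{The cubic moment}
For a fixed form and $\omega=1$, the untwisted version of the next moment was evaluated by Das and Khan \cite{DK}.

\begin{lemma}\label{cubic}
There are $\nu\in(0,1/10)$ and $\delta>0$ such that for $f\in\Hf(q)$, any $\omega$ and $\ell_1,\ell_2\le q^\delta$,
\[
\E^\kappa\,\mathbf 1_{\chi\ne\overline\omega}\,L(f\otimes\chi,\half)\overline{L(\chi\omega,\half)}\chi(\ell_1)\overline\chi(\ell_2)=\sum_{\ell_1n=\ell_2m}\frac{\lambda_f(n)\overline\omega(m)}{\sqrt{mn}}V_1\Big(\frac m{q^{1-\nu}}\Big)+O(q^{-\delta}).
\]
\end{lemma}

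\begin{proof}
Apply \eqref{afe1} to $\chi\omega$ with $Y=q^{1-\nu}$. This gives a sum of length $q^{1-\nu}$ and a dual sum of length $q^\nu$.

\emph{The long sum.} Use \eqref{afe2} with $Y=q^3$, so that its dual sum is negligible. By the convexity bound, restoring the characters $1$ and $\overline\omega$ costs $q^{-1}q^{1/2}q^{(1-\nu)/2+o(1)}=q^{-\nu/2+o(1)}$. Orthogonality then gives $\ell_1n\equiv\pm\ell_2m\pmod q$. The terms with $\ell_1n=\ell_2m$ give the main term, on replacing $V_f(n/q^3)$ by $1$. The other terms are bounded by Proposition \ref{unbalanced}, with $\nu/2$ in place of $\nu$.

\emph{The short sum.} Use \eqref{afe2} with $Y=q^{1+2\nu}$. Restoring the two characters now costs $O(q^{-1/4})$. For $(a,q)=1$, the average of $\mathfrak g(\chi)^2\overline{\mathfrak g(\chi\omega)}\chi(a)$ is
\[
q^{-3/2}\sum_\pm(\pm1)^\kappa\sum_{x,y\in\F_q^\times}\overline\omega(\pm axy)e\Big(\frac{x+y\mp axy}q\Big)\ll q^{-1/2}.
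\]
To see this, evaluate the sum over $x$ and, if $\omega\ne1$, apply Weil's bound to the sum over $y$. So the dual sum of \eqref{afe2} contributes $\ll q^{-1/2}(q^{1-2\nu}q^\nu)^{1/2}q^{o(1)}=q^{-\nu/2+o(1)}$.

For the first sum of \eqref{afe2} we average $\overline{\mathfrak g(\chi\omega)}\chi(mn\ell_1\overline{\ell_2})$. Its contribution is
\[
\ll q^{-1/2+\nu/2+o(1)}\max_{m,N,W,\pm}N^{-1/2}\Big|\sum_n\lambda_f(n)\overline\omega(n)e\Big(\pm\frac{mn\ell_1\overline{\ell_2}}q\Big)W\Big(\frac nN\Big)\Big|,
\]
where $m\le q^{\nu+o(1)}$, $N\le q^{1+2\nu+o(1)}$ and $W$ is a weight. We use the reciprocity relation
\[
\frac{\overline{\ell_2}}q\equiv-\frac{\overline q}{\ell_2}+\frac1{q\ell_2}\pmod 1 .
\]
We absorb the second term into $W$. If $\delta<\nu$, the Mellin transform of the new function is negligible beyond height $q^{4\nu}$. For the first term we split the sum according to $r=(n,\ell_2)$, expand the additive character in Dirichlet characters $\psi$ modulo $\ell_2/r$, and extract $r$ by the Hecke relations.

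The sum over $n$ is thereby expressed through the values $L(f\otimes\overline\omega\psi,\frac12+it)$ with $|t|\le q^{4\nu}$. By \eqref{subconvex} it is $\ll N^{1/2}q^{(1-\eta)/2+A\nu}$. The total is $O(q^{-\eta/4})$ if $\nu$ is small enough.
\end{proof}

We now sum Lemma \ref{cubic} against the two mollifiers. We use \eqref{fourier} for $\ell_1$, and Mellin inversion for $V_1$ and for the weight of $\ell_2$. Up to $o(1)$, $\E^\kappa X_f\overline{X_\omega}$ equals
\[
\int\widehat P(t_1)\frac1{(2\pi i)^2}\iint\mathcal F_1(s,z_1,z_2)\frac{e^{s^2}\gamma_1(s)q^{(1-\nu)s}}s\cdot\frac{2R^{z_2}}{z_2^3(\log R)^2}\,ds\,dz_2\,dt_1 ,
\]
where $\Re s=\Re z_2=1/\log q$. Here, with $Z(w)=L(f\otimes\overline\omega,1+w)$,
\[
\mathcal F_1=\sum_{\ell_1n=\ell_2m}\frac{\mu_f(\ell_1)\lambda_f(n)\mu(\ell_2)\overline\omega(\ell_2m)}{\ell_1^{1/2+z_1}n^{1/2}\ell_2^{1/2+z_2}m^{1/2+s}}=\mathcal G_1(s,z_1,z_2)\frac{Z(s)Z(z_1+z_2)}{Z(s+z_1)Z(z_2)} .
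\]
As before, $\mathcal G_1$ is holomorphic and bounded when all real parts are at least $-1/20$. It equals $1$ for $s=z_2$.

By \eqref{logL}, $Z^{\pm1}\ll q^{o(1)}$ on $\mathcal R$. So we may truncate the three integrals at height $q/4$, and then move first $s$ and next $z_2$ to real part $-\eta/4$. The total error is $\ll R^{-\eta/4}q^{o(1)}$. What is left is
\[
\int_{|t_1|\le q/4}\widehat P(t_1)\frac1{2\pi i}\oint_{|z_2|=1/\log R}\mathcal F_1(0,z_1,z_2)\frac{2R^{z_2}}{z_2^3(\log R)^2}\,dz_2\,dt_1 .
\]
By \eqref{dominate}, $\mathcal F_1(0,z_1,z_2)\to1$ with a dominating bound, so this expression tends to $P(0)=1$. Proposition \ref{Pmoll} is proved. \qed

\end{document}
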